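\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}

\def\E{\mathbb{E}} \def\P{\mathbb{P}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\A{\mathcal{A}} \def\G{\mathcal{G}} \def\NN{\mathcal{N}} \def\UU{\mathcal{U}}
\def\II{\mathfrak{I}} \def\ee{\mathrm{e}} \def\eps{\varepsilon}
\def\di{\mathrm{Influ}} \def\ball{\mathrm{B}} \def\tm{\mathsf{M}}
\def\dist{\mathrm{dist}}
\renewcommand{\le}{\leqslant} \renewcommand{\ge}{\geqslant}

\begin{document}

\title[Optimal moments for coupling times with ambiguities]{The optimal moment condition for coupling times with ambiguities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Interacting particle systems, Coupling from the past, Rates of convergence, Self-simulation}

\subjclass[2020]{60K35, 60J25, 68Q80}

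\begin{abstract}
B\'erard and Piau proved that a particle system with a subcritical coupling time with ambiguities is ergodic, and that it converges exponentially fast if this time has finite width and an exponential moment. We show that on $\Z^d$ a moment of order $d$ suffices, with no condition on the width. On the integer line, a finite mean is enough. We then show that the order $d$ is optimal in every dimension. For each $\alpha$ in $]0,d]$, we construct a translation invariant system, with finitely many states and finite range, whose coupling time tail and distance to equilibrium are both $t^{-\alpha+o(1)}$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and motivations}

This paper determines how fast a particle system forgets its initial condition when its ergodicity follows from the criterion of B\'erard and Piau~\cite{BP1}. We first present the question informally. Precise definitions are in section~\ref{s:def}.

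\subsection{Coupling times}

Consider a particle system on $\Z^d$ whose sites are updated by finitely many local rules at the points of a Poisson process. A negative random time $T$ is an \textit{ordinary coupling time} if all the trajectories started before $T$ agree at the origin at time $0$. In a \textit{coupling time with ambiguities} $(H,T)$, agreement is only required of trajectories which behave in the same way at a finite random set $H$ of updates. The pair is \textit{subcritical} if these updates consult less than one site in total, on average.

The main theorem of~\cite{BP1}, where $d=1$, is that a subcritical pair forces ergodicity. Exponential decay of correlations is obtained there for pairs of finite width, and exponential convergence for pairs of finite width such that $T$ is exponentially integrable. The sequel~\cite{BP2} treats general rules on $\Z^d$ and unbounded widths, but its exponential estimates still assume exponential moments.

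\subsection{Rates of convergence}

We prove that subcriticality alone yields a rate of convergence, governed by the tail of $T$. Moreover, as soon as $\E[|T|^d]$ is finite, both the convergence and the decay of correlations are exponential. This kind of self-improvement goes back to Holley~\cite{Hol}, who showed that an attractive spin system which converges faster than $t^{-d}$ converges exponentially fast. See~\cite{Ber} for a related finite-size criterion in discrete time. We adapt Holley's argument to ambiguities, and this part of the paper is short.

Most of our work goes into showing that the order $d$ cannot be lowered. Familiar slow systems are far from the threshold. Coalescing random walks, for instance, have exponent $1/2$ on $\Z$ and exponent $1$ in higher dimensions~\cite{BraGri}. We show that every exponent in $]0,d]$ occurs. We know of no earlier example whose coupling time has an exponent close to $d$.

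Our examples store old information in sparse \textit{records}. At rare random times, a large patch of space collects its records and writes them back near its centre, at places dictated by recent randomness. The records describe a second system of the same kind, which does the same thing on a larger scale, and so on. Information can thus survive for a long time, while the set of sites where it may sit becomes as thin as the finite speed of propagation allows.

Hierarchies of simulations are due to G\'acs~\cite{Gac}. We use self-reference with growing scales as in~\cite{DRS}, and sparse self-simulation appears in the work of T\"orm\"a~\cite{Tor}. These constructions rely on periodic grids, whose phase would keep a trace of the initial condition. Here the geometry of each level has to be rebuilt continually from the noise.

\subsection{Perturbed particle systems}

The motivation of~\cite{BP1} was stability under perturbations. Stability is proved in~\cite{BP2} for systems with positive rates whose coupling time is found by exploring an exponentially integrable number of points. It is proved in~\cite{CraRoe} for exponentially ergodic attractive spin systems. As a by-product of our estimates, it holds under the moment condition alone.

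\subsection{Organization of the paper}

Section~\ref{s:def} fixes the setting and section~\ref{s:stat} states the results. Section~\ref{s:proof} proves the upper bounds. Section~\ref{s:ex} constructs the examples and ends with some remarks on what is left open.

\section{Formal setting}\label{s:def}

\subsection{Rules and trajectories}

Let $S$ be a finite set with at least two elements. We use the supremum norm on $\Z^d$, and $\ball(x,r)$ is the closed ball with centre $x$ and radius $r$.

A particle system is given by a finite list of \textit{rules} $(A_i,f_i,r_i)_{i\in\II}$, where $A_i\subset\Z^d$ is finite, $f_i$ maps $S^{A_i}$ to $S\cup\{*\}$, and $r_i\ge0$. Let $\Psi$ be a Poisson process on $\Z^d\times\II\times\R$ with rate $r_i$ on each line $\{(x,i)\}\times\R$. At a point $(x,i,t)$ of $\Psi$, the state of $x$ is replaced by the value of $f_i$ on the current states of $x+A_i$. The value $*$ means that nothing happens. The rules of~\cite{BP1} are those for which $f_i$ takes one value besides $*$. The rules of~\cite{BP2} are those for which $*$ is not used.

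A starting time and an initial configuration determine a \textit{trajectory}. All trajectories use the same $\Psi$.

\begin{definition}[Locking]
A point $(x,s)$ is $u$-locked if all the trajectories started at time $s-u$ agree at $x$ just before time $s$. Let $\theta(u)$ be the probability that $(0,0)$ is not $u$-locked, and let $T^*:=-\inf\{u\,;\,(0,0)\text{ is $u$-locked}\}$.
\end{definition}

The function $\theta$ is nonincreasing. If the system is ergodic with invariant distribution $\mu$, let $\mu_V$ be the marginal of $\mu$ on $V\subset\Z^d$. Let $\Delta_V(t)$ be the supremum, over initial configurations at time $0$, of the total variation distance between $\mu_V$ and the law of the states in $V$ at time $t$.

\subsection{Coupling times with ambiguities}

For $H\subset\Psi$, let
$$
\di(H):=\{(y,t)\,;\,(x,i,t)\in H,\ y\in x+A_i\}.
$$
Two trajectories \textit{agree on} $\di(H)$ if they agree at $y$ just before time $t$, for each $(y,t)$ in this set.

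\begin{definition}[Coupling time with ambiguities]\label{d:ctwa}
Let $T$ be a finite negative random variable, and $H$ a finite random set of points of $\Psi$ with times in $[T,0[$. The pair $(H,T)$ is a coupling time with ambiguities if the following holds for every $u<0$.
\begin{enumerate}
\item The part of $H$ with times in $[u,0[$ is a measurable function of the part of $\Psi$ with times in $[u,0[$.
\item Almost surely on $\{u<T\}$, any two trajectories started at time $u$ which agree on $\di(H)$ agree at the origin at time $0$.
\end{enumerate}
Its growth parameter is $m:=\E[\#\di(H)]$, and it is subcritical if $m<1$.
\end{definition}

Trajectories which agree on $\di(H)$ perform the updates of $H$ in the same way. Hence the pairs of~\cite{BP1,BP2} satisfy this definition, with the same growth parameter. Note that $T$ need not be a stopping time. If $T^*$ is finite, then $(\emptyset,T^*)$ is a coupling time with ambiguities and $m=0$.

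\section{Statement of the main results}\label{s:stat}

In the first three theorems, $(H,T)$ is a subcritical coupling time with ambiguities, with growth parameter $m$.

\begin{theorem}[Ergodicity with a rate]\label{t:rate}
For every $t>0$ and $0<\delta<1$,
$$
\theta(t)\le\sum_{n\ge0}m^n\,\P[|T|\ge\delta(1-\delta)^nt].
$$
The system is ergodic, and $\Delta_V(t)\le\#V\,\theta(t)$ for every finite $V$. In particular, if $\P[|T|\ge t]=O(t^{-\alpha})$, then $\theta(t)=O(t^{-\alpha})$.
\end{theorem}

\begin{theorem}[Exponential convergence and decay of correlations]\label{t:exp}
Assume that $\E[|T|^d]$ is finite, or only that
\begin{equation}\label{e:hyp}
\liminf_{t\to\infty}t^d\,\P[|T|\ge t]=0.
\end{equation}
There are positive constants $c$ and $C$ such that $\theta(t)\le C\ee^{-ct}$, hence $\Delta_V(t)\le C\,\#V\,\ee^{-ct}$. For disjoint nonempty sets $V$ and $W$, finite or not, the total variation distance between $\mu_{V\cup W}$ and $\mu_V\otimes\mu_W$ is at most
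$$
C\sum_{x\in V}\ee^{-c\,\dist(x,W)}+C\sum_{x\in W}\ee^{-c\,\dist(x,V)}.
$$
\end{theorem}

\begin{theorem}[Perturbations]\label{t:pert}
Assume~\eqref{e:hyp}. There exists $\eps>0$ such that the conclusions of theorem~\ref{t:exp} hold for every system obtained by adding finitely many rules $(A_j,f_j,r_j)$ with $\sum_jr_j(1+\#A_j)\le\eps$.
\end{theorem}

\begin{theorem}[Optimality]\label{t:opt}
Let $d\ge1$ and $0<\alpha\le d$. There exist an ergodic particle system on $\Z^d$ and a constant $C$ such that, for every large $t$,
$$
t^{-\alpha}\ee^{-C(\log t)^{3/4}}\le\Delta_{\{0\}}(t)\le\theta(t)\le t^{-\alpha}\ee^{C(\log t)^{3/4}}.
$$
\end{theorem}

For $\alpha=d$, the subcritical pair $(\emptyset,T^*)$ has finite moments of every order less than $d$, yet the convergence is only polynomial. Thus the order $d$ in theorem~\ref{t:exp} is optimal. Together, theorems~\ref{t:exp} and~\ref{t:opt} show that the positive real numbers $\alpha$ for which $\theta(t)=t^{-\alpha+o(1)}$ is possible form exactly the interval $]0,d]$.

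\section{Proof of the upper bounds}\label{s:proof}

\subsection{Finite speed of propagation}

A \textit{backward path} starts from the origin at time $0$ and runs backwards in time. When it meets a point $(x,i,t)$ of $\Psi$ at its current site $x$, it may jump to any site of $x+A_i$. Let $\Gamma_s$ be the set of sites visited by backward paths during $[-s,0]$. The state of the origin at time $0$ is determined by the states in $\Gamma_s$ at time $-s$ and by the points of $\Psi$ in $\Gamma_s$ during $[-s,0]$.

Let $b:=\sum_ir_i\#A_i$. The mean number of paths with $n$ jumps during $[-s,0]$ is $(bs)^n/n!$, which is at most $\ee^{-n}$ when $n\ge\ee^2bs$. Since jumps are bounded, there exists $\kappa\ge1$ such that, for every $s\ge1$ and every event $E$,
\begin{equation}\label{e:cone}
\E[\#(\Gamma_s\setminus\ball(0,\kappa s))]\le2\ee^{-s},
\qquad
\E[\#\Gamma_s\,;E]\le(3\kappa s)^d\,\P[E]+2\ee^{-s}.
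\end{equation}

\subsection{Two inequalities}

\begin{lemma}\label{l:ineq}
For every positive $s$ and $u$,
\begin{align}
\theta(s+u)&\le m\,\theta(u)+\P[|T|\ge s],\label{e:add}\\
\theta(s+u)&\le\bigl(m+\E[\#\Gamma_s\,;|T|\ge s]\bigr)\,\theta(u).\label{e:mult}
\end{align}
\end{lemma}

\begin{proof}
Let $\sigma$ be the time of the $k$th point of $\Psi$ before time $0$ on a given line. This is a stopping time when time is reversed. By property~(1) of definition~\ref{d:ctwa}, whether this point belongs to $H$ is known at $\sigma$. By the strong Markov property, the process $\Psi$ before $\sigma$, shifted by $\sigma$, is an independent copy of $\Psi$ before $0$. Summing over lines and over $k$, we find that the mean number of points of $\di(H)$ which are not $u$-locked is $m\,\theta(u)$.

Let $H_s$ be the part of $H$ with times in $[-s,0[$. Let $G$ be the event that any two trajectories started at time $-s$ which agree on $\di(H_s)$ agree at the origin at time $0$. Then $G$ depends only on $\Psi$ during $[-s,0[$, and $G$ contains $\{|T|<s\}$ up to a null set.

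Suppose that $(0,0)$ is not $(s+u)$-locked. On $G$, some point of $\di(H_s)$ is not $u$-locked, which has probability at most $m\,\theta(u)$. This proves~\eqref{e:add}. On the complement $G^c$, some point $(y,-s)$ with $y\in\Gamma_s$ is not $u$-locked. By independence, this has probability at most $\E[\#\Gamma_s\,;G^c]\,\theta(u)$, which proves~\eqref{e:mult}.
\end{proof}

\subsection{Proof of theorem~\ref{t:rate}}

Apply~\eqref{e:add} with $s=\delta t$ and $u=(1-\delta)t$, and iterate. This gives the series, which tends to $0$ as $t\to\infty$ by dominated convergence. An invariant distribution $\mu$ exists by compactness~\cite[proposition I.1.8]{Lig}. Comparing any trajectory with one started from $\mu$ gives ergodicity and the bound on $\Delta_V$. For the last assertion, choose $\delta$ such that $m(1-\delta)^{-\alpha}<1$.

\subsection{Proof of theorem~\ref{t:exp}}

By~\eqref{e:hyp} and~\eqref{e:cone}, the factor in~\eqref{e:mult} is less than $1$ for some $s$. Hence $\theta$ decays exponentially.

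Let $Z(x)$ be the common state of $x$ at time $0$ in all the trajectories started early enough. Then $Z$ has law $\mu$. Let $x\in V$ and $n:=\dist(x,W)$. Let $Z'(x)$ be the state of $x$ at time $0$ obtained from a fixed configuration at time $-n/(3\kappa)$, using only the points of $\Psi$ in $\ball(x,n/3)$. By~\eqref{e:cone} and the bound on $\theta$, one has $\P[Z'(x)\ne Z(x)]\le C\ee^{-cn}$. Define $Z'$ on $W$ symmetrically. The restrictions of $Z'$ to $V$ and to $W$ use disjoint parts of $\Psi$, so they are independent. A union bound concludes.

\subsection{Proof of theorem~\ref{t:pert}}

Tildes refer to the perturbed system. Let $E$ be the event that $(0,0)$ is not $s$-locked in the unperturbed system, or that a point of an added rule falls in $\Gamma_s$ during $[-s,0]$. Outside $E$, the point $(0,0)$ is $s$-locked in the perturbed system. As in lemma~\ref{l:ineq},
$$
\tilde\theta(s+u)\le\E[\#\tilde\Gamma_s\,;E]\,\tilde\theta(u).
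$$
We have $\P[E]\le\theta(s)+\eps s\,\ee^{bs}$. The mean number of backward paths which use an added rule is at most $\ee^{(b+\eps)s}-\ee^{bs}$. Hence
$$
\E[\#\tilde\Gamma_s\,;E]\le(3\kappa s)^d\bigl(\theta(s)+\eps s\,\ee^{bs}\bigr)+2\ee^{-s}+\ee^{(b+\eps)s}-\ee^{bs}.
$$
This is less than $1$ if we choose $s$ large and then $\eps$ small. So $\tilde\theta$ decays exponentially, and theorem~\ref{t:exp} applies to $(\emptyset,\tilde T^*)$.

\section{Particle systems with a prescribed polynomial rate}\label{s:ex}

This section proves theorem~\ref{t:opt}. Sections~\ref{ss:scales} to~\ref{ss:work} define a system $X$ whose updates may change several sites at once. Sections~\ref{ss:events} to~\ref{ss:lower} estimate its coupling time. Section~\ref{ss:end} converts it into a system with single-site rules.

\subsection{Scales and configurations}\label{ss:scales}

Let $\beta:=d/\alpha\ge1$ and $\gamma:=(\beta+d)/(d+1)\ge1$. A \textit{random bit} equals $0$ with probability $2^{-\gamma}$. The construction has levels $k\ge k_0$. Constants $c$, $C$ and those implied by $O(\cdot)$ depend only on $d$ and $\alpha$. We take $k_0$ so large that each inequality claimed for large $k$ holds for all $k\ge k_0$. Let
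\begin{gather*}
Q_k:=2^{k^3},\qquad U_k:=2^kQ_k,\qquad M_k:=2^{k^2},\qquad h_k:=16dQ_k,\\
g_k:=(d+1)k^3+k^2+2k,\qquad p_k:=2^{-\gamma g_k},\qquad J_k:=\lceil2^k/(p_kQ_k^dU_k)\rceil.
\end{gather*}
The length and time scales are defined by $\ell_{k_0}:=1$, $\tau_{k_0}:=2^{k_0}$ and
$$
\ell_{k+1}:=Q_k\ell_k,\qquad D_k:=2U_k\tau_k,\qquad\tau_{k+1}:=3J_kD_k.
$$
We usually omit the index $k$, and a prime on one of these parameters stands for the index $k+1$. One has
\begin{equation}\label{e:par}
pQ^dUM\le2^{-k},\qquad pQ^d=Q^{-\beta}2^{-\gamma(k^2+2k)},\qquad\tau'/\tau=Q^\beta2^{O(k^2)}.
\end{equation}

A \textit{configuration of level $k$} consists of \textit{cells} and \textit{records}, each of which has a position and a content of at most $k^5$ bits. It obeys a \textit{spacing condition}: two cells are at distance at least $\ell$, and so are two records. The \textit{cube} of a cell at $z$ is $z+\{0,\ldots,\ell-1\}^d$.

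An \textit{event of level $k$} has a position $x$, a time, and a \textit{mark} of $g+1$ bits. It is a \textit{seed} if the first $g$ bits are $0$. The last bit is its \textit{spare bit}. The \textit{rule of level $k$}, defined below, says how an event changes a configuration. It is translation invariant and preserves the spacing condition. It consults only positions at distance less than $3\ell$ from $x$, and modifies only positions at distance less than $2\ell$.

At level $k_0$ the spacing condition is void, so configurations are arbitrary configurations over a finite alphabet. The system $X$ follows the rule of level $k_0$. Its events form a Poisson process $\Pi_{k_0}$ of rate $1$ per site, with marks made of independent random bits.

To study $X$ up to a large time $t$, we work on a torus whose side $N$ is the power of two in $[t^2,2t^2[$. By the argument for~\eqref{e:cone}, this changes one-site probabilities by at most $2\ee^{-t}$. We only use levels $k\le K$, where $\ell_{K+1}\le t^{1+o(1)}$.

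\subsection{Skeletons}

Make $I:=\{-8Q,\ldots,8Q\}^d$ a tree rooted at $0$: the parent of $i$ is obtained by moving its last nonzero coordinate one unit towards $0$. Its depth is $h/2$, so its diameter is at most $h$.

The content of a cell consists of an \textit{index} $i\in I$, a \textit{counter} $n\in\{1,\ldots,U\}$, a word $w$ of $g'+1$ bits, and a \textit{work field}. The \textit{origin} of a cell at $z$ is $z-\ell i$. Its \textit{neighbours} are the cells with the same origin whose indices are adjacent to $i$ in the tree. A \textit{root} is a cell of index $0$. The \textit{skeleton} of a configuration is its set of cells, without their work fields.

The skeleton evolves autonomously. An event in the cube of a cell \textit{activates} this cell, with the following effect, where to \textit{advance} means to increase the counter $n$ by $1$.
\begin{itemize}
\item[(a)] Suppose $n=1$. If the positions of its children are at distance at least $\ell$ from every cell, it creates its children and advances. Otherwise it is \textit{blocked}, and it is removed.
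\item[(b)] Suppose $1<n<U$. If a neighbour is missing, the cell is removed. Otherwise it advances, unless a neighbour has a smaller counter.
\item[(c)] Suppose $n=U$. The cell is removed.
\end{itemize}
A seed at distance at least $\ell$ from every cell creates a root at its position. Other seeds are said to be blocked. New cells have counter $1$ and $w=0$. When a root advances from a counter $n\le g'+1$, it stores the spare bit of the event as the $n$th bit of $w$.

A \textit{round} for $x$ is a time interval during which the cube of each possible cell of origin $x$ receives an event.

\begin{lemma}\label{l:life}
Start from any skeleton. After $2U$ rounds for $x$ during which no root is created at $x$, no cell of origin $x$ remains.
\end{lemma}

\begin{proof}
Only cells with counter $1$ create children. By induction, after $j$ rounds no cell of origin $x$ and depth less than $j$ has counter $1$. So after $h\le U$ rounds no more cells of origin $x$ are created. From then on, their smallest counter increases in each round, as long as any is left.
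\end{proof}

Given the events $\Pi_k$ of level $k$, the \textit{reference skeleton} is the one started with no cell at time $0$. In it, a \textit{family} consists of a root and all the cells descending from it. The family \textit{succeeds} when one of its counters first reaches $2h$. It is \textit{complete} when it has a cell of each index. The \textit{span} of a successful family runs from the creation of its root to the first removal of one of its cells.

\begin{lemma}\label{l:fam}
\textbf{(1)} A successful family is complete from its success to the end of its span. During this period the counters of neighbours differ by at most $1$, and at its end all counters are at least $U-h$.
\\
\textbf{(2)} While a family of origin $x$ is complete, no other cell lies in $\ball(x,8\ell')$. Successful families whose origins are at distance at most $8\ell'$ have disjoint spans.
\end{lemma}

\begin{proof}
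If a cell has counter at least $2$, every cell present as its child was created by it. Indeed, the position was empty when it created its children, and since then no other cell could create one with that origin and index. Thus neighbours with counters at least $2$ are in the same family.

When a cell reaches a counter $n\ge3$, all its neighbours are present with counters at least $n-1$. By induction along the tree, at the time of success the family has had a cell of each index, and each of them has reached the counter $h$. The first of them to be removed is therefore not blocked and misses no neighbour. So it is removed with counter $U$, after the success. Until then, (a) and (b) keep the counters of neighbours within $1$. This proves (1).

Every site of $\ball(x,8\ell')$ is at distance less than $\ell$ from a cell of the complete family, which gives the first claim of (2). Now take two successful families with origins within $8\ell'$. The root of the one which succeeds later cannot be present while the other is complete. So it is created after the span of the other.
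\end{proof}

We define $\Pi_{k+1}$ inductively. Each successful family gives one event of level $k+1$, at its origin and at its time of success. The mark is the word $w$ of the root, which is full by then because $g'+1<h$.

\begin{lemma}\label{l:marks}
Given the positions and times of $\Pi_k$, its marks consist of independent random bits.
\end{lemma}

\begin{proof}
We use induction on $k$. The positions and times of $\Pi_{k+1}$, and the list of events which supply its bits, do not depend on the spare bits of $\Pi_k$. Distinct bits of $\Pi_{k+1}$ are spare bits of distinct events of $\Pi_k$.
\end{proof}

\subsection{Records and transactions}

The records of level $k$ serve to store a configuration of level $k+1$. In such a configuration, pair a cell with a record when their distance is less than $\ell'/2$. By the spacing condition, each has at most one partner. An \textit{item} is either a pair, located at the position of its cell, or an unpaired cell or record. Apart from its location, an item is described by a word of $\nu:=k^6$ bits.

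Two items are \textit{compatible} if they can be distinct items of one configuration. Configurations are then exactly the sets of pairwise compatible items. Compatible items are at distance at least $\ell'/2$, and items at distance at least $2\ell'$ are compatible.

The content of a record of level $k$ at $z$ is a triple $(y-z,j,\sigma)$, where $|y-z|\le\ell'/8$, $1\le j\le\nu$ and $\sigma$ is a bit. We say that it \textit{points to} $y$. The records pointing to $y$ \textit{spell} an item located at $y$ if each $j$ occurs exactly once among them and their bits form the description of this item. A site to which some record points is \textit{faulty} if no item is spelled there, or if its item is incompatible with an item spelled elsewhere. If no site is faulty, the records spell a configuration of level $k+1$.

To an event of level $k+1$ at $x$ we associate the following operation on records, called its \textit{transaction}. The \textit{core} of the transaction is $\ball(x,3\ell')$, and $e_1$ is the first basis vector.
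\begin{itemize}
\item[(T1)] Examine the records pointing to $\ball(x,6\ell')$.
\item[(T2)] Erase the records pointing to the core.
\item[(T3)] Stop, unless the examined records spell pairwise compatible items with no record left over. In that case, apply the event to these items by the rule of level $k+1$. For each resulting item located at a site $y$ of the core, write records spelling it at the positions $a+j\ell e_1$, $1\le j\le\nu$. Here $a$ is $y$ rounded down to the lattice $x+(\ell'/16)\Z^d$.
\end{itemize}
The point of (T3) is that a transaction has at most $C\nu$ possible writing positions, whatever the records contain. They are all positions of cells of origin $x$.

\begin{lemma}\label{l:trans}
A transaction preserves the spacing condition. It creates no faulty site and leaves none in its core. If no site is faulty, it changes the spelled configuration exactly as its event does.
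\end{lemma}

\begin{proof}
Erasing all the records which point to a site creates no fault. This settles the case where (T3) stops.

Otherwise, by the locality of the rule, the items outside the core are unchanged, and the new items in the core depend only on the old ones in $\ball(x,4\ell')$. The new items are compatible with each other and with the examined items outside the core. They are more than $3\ell'$ away from every other site pointed to. The claims about faults and about the spelled configuration follow.

The new pointers have length at most $\ell'/16+\nu\ell\le\ell'/8$. Each new item is at distance at least $\ell'/2$ from every other site pointed to. So its records are at distance at least $\ell'/4$ from all the other records.
\end{proof}

\subsection{Work fields}\label{ss:work}

The work fields make each successful family carry out its transaction. We first describe a synchronous computation on the tree of a complete family of origin $x$, with steps numbered from $1$ to $U$. The \textit{work state} of a cell is blank at every step outside $]2h,8h[$, and also whenever the cell plays no part in what follows.

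\begin{itemize}
\item \textit{Reading, at step $2h+1$.} A cell whose cube contains a record pointing to some $y\in\ball(x,6\ell')$ forms the \textit{packet} $(y-x,j,\sigma)$. It erases the record if $y$ is in the core. The \textit{slot} of the packet consists of $j$ and of $y$ rounded down to $x+(\ell'/4)\Z^d$. We number the slots, of which there are at most $C\nu$.

\item \textit{Collecting, up to step $5h$.} The packet waits in a separate register of its cell. It then travels to the root, spending two steps in each cell. It leaves so as to arrive at step $4h+ak^5$, where $a$ is the number of its slot. Travelling packets meet only if they have the same slot, and they are then replaced by one error packet. This only happens in cases where (T3) stops. The root shifts the packets, bit by bit, onto a \textit{tape} made of the cells of indices $0,e_1,\ldots,2^ke_1$. It adds $w$, $k_0$, $k$ and the table of a Turing machine $\tm$.

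\item \textit{Computing, from step $5h$.} The machine $\tm$ runs on the tape for $2^k$ steps. It is chosen below so that its output is the list of the records to be written in (T3). This list has length at most $C\nu$.

\item \textit{Writing, from step $6h$.} The output is shifted back to the root, which sends its $a$th record as a packet at step $6h+ak^5$. The packet travels along the tree, spending two steps in each cell, to the cell at the position of the record. That cell writes the record, provided the spacing condition allows it.
\end{itemize}

We run this computation asynchronously by the usual device of local counters~\cite{Nak}. The work field of a cell with counter $n$ consists of its work states at steps $n-1$ and $n$. In particular it is blank, by definition, if $n\le2h$ or $n>8h$. A cell which advances from $n$ by (b) performs step $n+1$, using its own state and those of its neighbours at step $n$. In any situation not described above, the new state is blank and the records are left alone.

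It remains to choose $\tm$. For any table $\tm$ of length at most $k_0$, we have defined a rule of each level $k\ge k_0$. Since $\log\ell'=O(k^4)$, packets and contents have $O(k^4)$ bits, which is less than $k^5$. The rule involves only arithmetic on such words and one step of $\tm$. So it is computable from $(\tm,k_0,k)$ in time polynomial in $k$, uniformly in $\tm$ and $k_0$.

Let $\tm^*$ be a machine with the following task. Given packets, a word $w$ and a triple $(\tm,k_0,k)$, it outputs the list required by (T3), for the rule of level $k+1$ built from $\tm$. It outputs the empty list if it finds an error packet. This description does not refer to $\tm^*$, and the running time is polynomial in $k$. We take $\tm:=\tm^*$. For $k_0$ large, the table has length at most $k_0$ and the running time is less than $2^k$ for every $k\ge k_0$. This completes the definition of the rules.

A successful family has \textit{finished} once all its counters exceed $8h$. This happens during its span, since $U-h>8h$.

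\begin{lemma}\label{l:sim}
Consider a trajectory of level $k$ driven by $\Pi_k$, whose skeleton is the reference skeleton from time $s$ on. Suppose that the families which succeeded by time $s$ have finished by time $u\ge s$. At times after $u$, call \textup{settled records} those obtained by completing the computations under way. Then the settled records change only at the events of $\Pi_{k+1}$, and they change by the corresponding transactions.
\end{lemma}

\begin{proof}
Only successful, unfinished families act on records, and they are complete. Consider a family of origin $x$ which succeeds after $s$. At its success, its work fields are blank. By lemma~\ref{l:fam}, until it finishes no other cell can act on records in $\ball(x,7\ell')$, and this ball contains all the records relevant to its transaction.

Counters of neighbours differ by at most $1$, so each advance correctly performs one synchronous step. All counters are within $h$ of each other, so all reading and erasing is over before any writing. By lemma~\ref{l:trans}, the spacing condition never prevents a writing. So the family performs its transaction, and this commutes with the other transactions under way.
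\end{proof}

\subsection{Controlling the events}\label{ss:events}

A \textit{box} of level $k$ is the product of a cube of the grid of mesh $\lceil\ell/2\rceil$ with an interval $[n\tau,(n+1)\tau[$, $n\ge0$. The cube of any cell contains a cube of this grid. A box is \textit{good} if it contains at least $1$ and at most $M$ events of $\Pi_k$, and \textit{bad} otherwise. Let $\eps_k:=2^{-k^4}$.

\begin{lemma}\label{l:box}
For every finite set $\A$ of boxes of level $k$, the probability that all of them are bad is at most $\eps_k^{\#\A}$.
\end{lemma}

\begin{proof}
At level $k_0$ the counts are independent Poisson variables with mean $2^{k_0}$, and the claim holds. Assume it at level $k$. For a box $B$ of level $k+1$, let $\NN(B)$ be the set of boxes of level $k$ in the time interval of $B$ and within distance $32\ell'$ of $B$. By~\eqref{e:par}, $\#\NN(B)=2^{O(k^3)}$.

Condition on the positions and times of $\Pi_k$. By lemma~\ref{l:marks}, the events are seeds independently, with probability $p$. Suppose that $\NN(B)$ contains fewer than $k$ bad boxes.

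\textit{At least one event.} Cut the time interval of $B$ into $J$ periods of length $3D$. At least $J/2$ of them contain no bad box of $\NN(B)$. During such a period, $\NN(B)$ has at most $CQ^dUM$ events, and at least $cQ^dU$ of them lie in $B$ during the middle third. So, with probability at least $cpQ^dU$, there is exactly one seed in $\NN(B)$ during the period, and it lies in $B$ during the middle third.

Suppose that this happens. Each third consists of $2U$ rounds. By lemma~\ref{l:life}, the first third removes all cells with origin within $17\ell'$ of $B$. So the seed creates a root, and its family is not blocked during the period. By lemma~\ref{l:life} again, the family disappears before the period ends. Its first removal can only be of type (c), so it succeeds in $B$. Since $JpQ^dU\ge2^k$, the probability that no period is of this kind is at most $\ee^{-c2^k}$.

\textit{At most $M'$ events.} The families which succeed in $B$ have disjoint spans. So all but the first come from seeds in $B$. The number of seeds in good boxes inside $B$ is binomial, with mean at most $CpQ^dUJM\le C2^kM$. It exceeds $3^kM$ with probability at most $\ee^{-2^k}$.

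A bad box contains the seed of at most one of these families. Otherwise a whole span would lie in its time interval. Each cell of that family would be activated at least $U-h-1>3^dM$ times in this interval, so the cube of each cell would meet a bad box. This would give more than $k$ bad boxes in $\NN(B)$. Hence, outside the exceptional event above, $B$ contains at most $1+k+3^kM\le M'$ events of $\Pi_{k+1}$.

\textit{Conclusion.} Given a set $\A$ of boxes of level $k+1$, select at least $c\,\#\A$ of them with disjoint sets $\NN(B)$. If a selected box is bad, then either $\NN(B)$ contains $k$ bad boxes, or the seeds in $\NN(B)$ realize one of the two exceptional events. The latter events are conditionally independent for distinct selected boxes. Sum over which boxes are of the first kind, and over the choices of $k$ bad boxes for each of them. The induction hypothesis bounds the probability by
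$$
\Bigl(\bigl(2^{O(k^3)}\eps_k\bigr)^k+2\ee^{-c2^k}\Bigr)^{c\,\#\A}\le\eps_{k+1}^{\#\A}.
$$
This completes the induction.
\end{proof}

A \textit{block} of level $k$ is the product of a cube of the grid of mesh $32\ell'$ with an interval $[nD,(n+1)D[$. Blocks are adjacent if they touch, possibly at a corner. A block is \textit{loaded} if it contains a bad box or a seed of level $k$. It is \textit{exposed} if it is loaded or adjacent to a loaded block. By lemmas~\ref{l:marks} and~\ref{l:box}, the probability that $n$ given blocks are all loaded is at most
\begin{equation}\label{e:load}
\bigl(CQ^dU(\eps_k+pM)\bigr)^n\le(C2^{-k})^n.
\end{equation}

Let $\Lambda:=\lceil(\log t)^2\rceil$, and let $K$ be the largest level such that $36\Lambda\tau_K\le t$. By~\eqref{e:par},
\begin{equation}\label{e:K}
K^4\asymp\log t,\qquad t=\ell_K^\beta\,2^{O(K^3)}.
\end{equation}
Let $\G$ be the event that the following holds for the boxes and blocks of each level $k\le K$ in the time interval $[0,2t]$.
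\begin{itemize}
\item[(G1)] Among any $\Lambda$ consecutive boxes over the same cube, one is good.
\item[(G2)] There is no connected set of $\Lambda$ exposed blocks.
\item[(G3)] Every box contains at most $\Lambda M_k$ events of $\Pi_k$.
\end{itemize}

\begin{lemma}\label{l:G}
For large $t$, one has $\P[\G^c]\le t^{O(1)}2^{-\Lambda}$.
\end{lemma}

\begin{proof}
For (G1), use lemma~\ref{l:box}. For (G2), a given block lies in at most $C^\Lambda$ connected sets of $\Lambda$ blocks. If such a set is exposed, it yields at least $c\Lambda$ loaded blocks, which can be chosen in at most $C^\Lambda$ ways. Now use~\eqref{e:load}, with $k_0$ large.

At level $k_0$, (G3) is a Poisson tail bound. If a box of level $k+1$ contains $n$ events of $\Pi_k$, it contains more than $2pn+\Lambda$ seeds with conditional probability at most $\ee^{-\Lambda}$. Suppose that this never happens and that (G3) holds at level $k$. Since spans are disjoint, the number of events of $\Pi_{k+1}$ in the box is at most
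$$
1+\Lambda+CpQ^dUJ\,\Lambda M\le1+\Lambda+C2^k\Lambda M\le\Lambda M'.
$$
So (G3) holds at level $k+1$.
\end{proof}

We note two consequences of (G1), for $k<K$ and within $[0,2t]$.
\begin{itemize}
\item[(F1)] A family finishes within time $\Lambda\tau'$ of its success. Indeed, every interval of length $2\Lambda\tau$ is a round, and each round increases its smallest counter.
\item[(F2)] In every time interval of length $2\Lambda\tau'$, every site lies in the core of a transaction.
\end{itemize}

\subsection{Decoding an arbitrary trajectory}

Let $s_{k_0}:=0$ and $s_{k+1}:=s_k+4\Lambda\tau_{k+1}$. Let $\eta_{k_0}$ be the trajectory of $X$ started from a configuration $\xi$ at time $0$.

\begin{prop}\label{p:dec}
On $\G$, for every $\xi$, there are trajectories $\eta_k$ of level $k\le K$, defined on $[s_k,t]$ and driven by $\Pi_k$, with the following properties for $k<K$. From time $s_k+\Lambda\tau'$ on, the skeleton of $\eta_k$ is the reference skeleton. From time $s_{k+1}$ on, its settled records have no faulty site and spell $\eta_{k+1}$.
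\end{prop}

\begin{proof}
Suppose that $\eta_k$ is constructed. Call $x$ \textit{discordant} at time $s$ if its skeleton and the reference skeleton have different cells of origin $x$. An origin becomes discordant only when one of its creations is blocked in one skeleton and not in the other. This requires an origin within $17\ell'$ which is already discordant. So each discordant point is joined to time $s_k$ by a path of discordant points, with jumps of length at most $17\ell'$.

Let $s\ge s_k+2D$, and suppose that $(x,s)$ lies in a block which is not exposed. The time interval of the preceding block consists of $2U$ rounds for $x$, and no seed occurs at $x$ from its beginning to time $s$. By lemma~\ref{l:life}, neither skeleton has a cell of origin $x$ at time $s$. Thus, after time $s_k+2D$, the path above stays in a connected set of exposed blocks. By (G2), nothing is discordant after time $s_k+(\Lambda+4)D\le s_k+\Lambda\tau'$.

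By (F1), lemma~\ref{l:sim} applies with $s=s_k+\Lambda\tau'$ and $u=s_k+2\Lambda\tau'$. By (F2) and lemma~\ref{l:trans}, no faulty site remains at time $s_{k+1}$. From then on, the spelled configuration follows the rule of level $k+1$, driven by $\Pi_{k+1}$.
\end{proof}

\subsection{Upper bound}\label{ss:upper}

Let $t_K:=s_K$ and $t_k:=t_{k+1}+5\Lambda\tau_{k+1}$, so that $t_{k_0}\le18\Lambda\tau_K\le t/2$. On $\G$, say that $(z,s)$ is \textit{uncertain} at level $k$ if what $\eta_k(s)$ has at $z$ depends on $\xi$. Let $\UU_k$ be the set of boxes of level $k$ containing an uncertain point with $t_k\le s\le t$.

\begin{lemma}\label{l:count}
On $\G$, for every $k<K$,
$$
\#\UU_k\le\Lambda^4\,2^{O(k^2)}\,(\tau'/\tau)\,\#\UU_{k+1}.
$$
\end{lemma}

The essential feature of this bound is that it has no factor $Q^d$.

\begin{proof}
Consider a transaction at $x$, at a time $v$ in $[t_{k+1}+2\Lambda\tau',t]$. Call it uncertain if the restriction of $\eta_{k+1}$ to $\ball(x,7\ell')$ just before $v$ depends on $\xi$. By (G3), there are at most $C\Lambda M'\,\#\UU_{k+1}$ uncertain transactions.

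The records pointing to a site $y$ were written by the last transaction whose core contains $y$. By (F2), it occurred in $[v-2\Lambda\tau',v[$. This has two consequences. First, by (G3), the records examined at time $v$ lie in a set $Y$ of at most $C\Lambda^2M'\nu$ sites, which does not depend on $\xi$. Second, if the transaction is not uncertain, the examined records and their positions do not depend on $\xi$. Since the skeleton does not depend on $\xi$ either, the same is then true of its work fields, of the records it writes, and of the times at which these records are written and later erased.

Let $s\in[t_k,t]$. By (F1) and (F2), each record and each nonblank work field present at time $s$ comes from a transaction in $[s-3\Lambda\tau',s]$. So each uncertain point $(z,s)$ comes from an uncertain transaction in this interval, in one of two ways.
\begin{itemize}
\item The site $z$ is a tape cell, a possible writing position, or a cell whose cube meets $Y$.
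\item The work field at $z$ holds a travelling packet for some $\xi$.
\end{itemize}
The \textit{route} of a packet, that is, its path together with its timetable in steps, is determined by its slot and a point of $Y$, or by its rank in the output and a writing position. For one transaction, the number of sites of the first kind and the number of possible routes are both at most $\Lambda^22^{O(k^2)}$.

A site of the first kind contributes at most $C\Lambda\tau'/\tau$ boxes. Now fix a route, and let $n_q$ be the current counter of its $q$th cell. This cell holds the packet in its work field only if $n_q-2q$ takes one of three consecutive values fixed by the route. Since $|n_{q+1}-n_q|\le1$, the sequence $n_q-2q$ is strictly decreasing. So at most three cells satisfy this condition at any time, and each does so during a single time interval. The route therefore contributes at most $C(h+\Lambda\tau'/\tau)\le C\Lambda\tau'/\tau$ boxes. Multiplying these bounds proves the lemma.
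\end{proof}

Trivially, $\#\UU_K\le C(N/\ell_K)^dt/\tau_K$. Iterate lemma~\ref{l:count}, and note that $\Lambda^{4K}=2^{O(K^3)}$ by~\eqref{e:K}. On $\G$, the set of points $(z,s)$ with $t/2\le s\le t$ at which $X$ depends on $\xi$ has measure at most
$$
\tau_{k_0}\,\#\UU_{k_0}\le N^d\,t\,\ell_K^{-d}\,2^{O(K^3)}.
$$
The probability that $X$ depends on $\xi$ at $(z,s)$ is the same for all $z$ and is nonincreasing in $s$. Take expectations, use lemma~\ref{l:G} and~\eqref{e:K}, and return to $\Z^d$. Writing $\theta_X$ for the function $\theta$ of $X$, we obtain
\begin{equation}\label{e:up}
\theta_X(t)\le t^{-\alpha}\,\ee^{C(\log t)^{3/4}}.
\end{equation}

\subsection{Lower bound}\label{ss:lower}

Now let $K$ be the smallest level such that $\ell_K^\beta\ge2^{d+1}t$. Then~\eqref{e:K} still holds. Let $\eta_K(0)$ consist of a single record at the origin. For $k<K$, let $\eta_k(0)$ have no cell, and records spelling $\eta_{k+1}(0)$, placed as in (T3) with $x=0$. We compare the trajectory of $X$ started from $\eta_{k_0}(0)$ with the one started from the empty configuration.

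In both, the skeletons are the reference skeletons from time $0$, and no site is faulty. By lemmas~\ref{l:trans} and~\ref{l:sim}, the conclusion of proposition~\ref{p:dec} holds for them from time $0$, without appeal to $\G$.

Each event of $\Pi_{k+1}$ comes from its own earlier seed of $\Pi_k$ at the same site. By lemma~\ref{l:marks} and~\eqref{e:par}, the mean number of events of $\Pi_K$ up to time $t$ at distance less than $\ell_K$ from the origin is at most
$$
(2\ell_K)^d\,t\prod_{k_0\le k<K}p_k\le2^d\,t\,\ell_K^{-\beta}\le1/2.
$$
If there is no such event, then at time $t$ one trajectory of level $K$ has a record at the origin and the other has none.

What $\eta_{k+1}(t)$ has at $y$ is determined by $\eta_k(t)$ on $\ball(y,12\ell')$. Indeed, this ball contains the relevant records and all the cells of any transaction under way which could change them. Going down the levels, we see that with probability at least $1/2$ the two trajectories of $X$ differ at time $t$ somewhere in $\ball(0,24\ell_K)$. So they differ at some fixed site with probability at least $c\,\ell_K^{-d}$. Translate and return to $\Z^d$. For every large $t$, there are two initial configurations such that
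\begin{equation}\label{e:low}
\P[\text{their trajectories differ at the origin at time }t]\ge t^{-\alpha}\,\ee^{-C(\log t)^{3/4}}.
\end{equation}

\subsection{End of the proof of theorem~\ref{t:opt}}\label{ss:end}

An event of $X$ at $x$ consults and modifies only $\ball(x,2)$. We simulate $X$ by a system $\hat X$ in which it modifies only $x$, using bounded time stamps in the spirit of~\cite{IsrLi}.

On $\{0,1,2,3\}$, let $\varphi_1(a):=a+1\bmod4$. Let $\varphi_0$ agree with $\varphi_1$, except that $\varphi_0(2):=0$. Say that $a$ \textit{follows} $b$ if $a\in\{\varphi_0(b),\varphi_1(b)\}$. Then $b$ does not follow $a$. One checks that applying $\varphi_0,\varphi_1,\varphi_0,\varphi_0,\varphi_0,\varphi_1,\varphi_0$ in succession sends every element to $0$.

In $\hat X$, a site $x$ stores a \textit{window}, which is a configuration of $X$ on $\ball(x,2)$. It also stores a \textit{stamp} $a_x(y)\in\{0,1,2,3\}$ for each $y\ne x$ in $\ball(x,4)$. Say that $x$ is \textit{newer} than $y$ if $a_x(y)$ follows $a_y(x)$. If some site of $\ball(z,2)$ is newer than all the others in this ball, the \textit{decoded state} of $z$ is read in its window. Otherwise the decoded state is a fixed default value.

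Each event carries one more fair bit $j$. An event at $x$ decodes $\ball(x,2)$, applies the rule of $X$, and stores the result as the window of $x$. It also sets $a_x(y):=\varphi_j(a_y(x))$ for each $y$. This is a finite list of rules in the sense of section~\ref{s:def}.

After the event, $x$ is newer than every other site of $\ball(x,4)$, and the decoded states outside $\ball(x,2)$ are unchanged. So the decoded configuration is a trajectory of $X$. Every initial configuration of $X$ arises in this way: take its restrictions as windows, and stamps $0$ and $1$ reflecting the lexicographic order. Hence~\eqref{e:low} holds for $\hat X$, with a larger constant.

The stamps $a_x(y)$ and $a_y(x)$ depend only on their initial values and on the events at $x$ and $y$. They forget their initial values after eight consecutive events alternating between these two sites, if the first seven bits are $0,1,0,0,0,1,0$. This happens with a fixed positive probability in each unit of time. The window of $x$ is determined by the last event at $x$ and the decoded states just before it. By the strong Markov property in reversed time,
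$$
\theta_{\hat X}(t)\le C\,\theta_X(t/2)+C\ee^{-ct}.
$$
So~\eqref{e:up} holds for $\hat X$ too.

Finally, run two copies of $\hat X$ with the same events. This is a particle system on the squared alphabet, with the same function $\theta$. It is ergodic and satisfies $\Delta_{\{0\}}\le\theta$, by theorem~\ref{t:rate}. Its invariant distribution is carried by the configurations in which the two copies agree. So $\Delta_{\{0\}}(t)$ is at least the probability in~\eqref{e:low} for $\hat X$. This system proves theorem~\ref{t:opt}.

\subsection{Remarks}

Subcriticality cannot be weakened to $m\le1$ in theorems~\ref{t:rate} and~\ref{t:exp}. In the voter model, let $H$ consist of the last update of the origin, and let $T$ be its time. Then $m=1$ and $|T|$ is exponentially distributed, but the system is not ergodic.

Theorem~\ref{t:opt} identifies the critical moment, but it does not decide whether a tail $O(t^{-d})$ is enough in theorem~\ref{t:exp}.

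Our examples use general single-site rules, as in~\cite{BP2}. Their generators can be written with the more restrictive rules of~\cite{BP1}, but this changes the coupling, and we have not proved optimality for that coupling. Nor have we proved it within the classes of attractive systems or of systems with positive rates.

\begin{thebibliography}{99}

\bibitem{Ber}
Jean B\'erard.
\newblock Coupling from the past for exponentially ergodic one-dimensional probabilistic cellular automata.
\newblock arXiv:2106.07219.

\bibitem{BP1}
Jean B\'erard and Didier Piau.
\newblock Coupling times with ambiguities for particle systems and applications to context-dependent DNA substitution models.
\newblock arXiv:0712.0072.

\bibitem{BP2}
Jean B\'erard and Didier Piau.
\newblock Coupling from the past times with ambiguities and perturbations of interacting particle systems.
\newblock arXiv:1206.4983.

\bibitem{BraGri}
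Maury Bramson and David Griffeath.
\newblock Asymptotics for interacting particle systems on $\Z^d$.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 53:183--196, 1980.

\bibitem{CraRoe}
Nick Crawford and Wojciech De~Roeck.
\newblock Stability of the uniqueness regime for ferromagnetic Glauber dynamics under non-reversible perturbations.
\newblock arXiv:1612.02620.

\bibitem{DRS}
Bruno Durand, Andrei Romashchenko, and Alexander Shen.
\newblock Fixed-point tile sets and their applications.
\newblock {\em Journal of Computer and System Sciences}, 78:731--764, 2012.

\bibitem{Gac}
Peter G\'acs.
\newblock Reliable cellular automata with self-organization.
\newblock {\em Journal of Statistical Physics}, 103:45--267, 2001.

\bibitem{Hol}
Richard Holley.
\newblock Possible rates of convergence in finite range, attractive spin systems.
\newblock {\em Contemporary Mathematics}, 41:215--234, 1985.

\bibitem{IsrLi}
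Amos Israeli and Ming Li.
\newblock Bounded time-stamps.
\newblock {\em Distributed Computing}, 6:205--209, 1993.

\bibitem{Lig}
Thomas~M. Liggett.
\newblock {\em Interacting particle systems}.
\newblock Springer-Verlag, New York, 1985.

\bibitem{Nak}
Katsuhiko Nakamura.
\newblock Asynchronous cellular automata and their computational ability.
\newblock {\em Systems, Computers, Controls}, 5:58--66, 1974.

\bibitem{Tor}
Ilkka T\"orm\"a.
\newblock A uniquely ergodic cellular automaton.
\newblock arXiv:1310.0670.

\end{thebibliography}

\end{document}
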